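\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{result}[theorem]{Result}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Maximum scattered subspaces when $rn$ is odd}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V$ be a vector space of dimension $r$ over $\F_{q^n}$. An $\F_q$-subspace of $V$ is scattered if no two of its $\F_q$-independent vectors are proportional over $\F_{q^n}$. Its dimension is then at most $\lfloor rn/2\rfloor$. This value is known to be attained when $rn$ is even, when $n=3$, and, for special values of $q$, when $n=5$.

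We attain it by an explicit construction for every $q$, every odd $n\geq 3$ and every $r\geq 2n-3$. For $n=5$ we attain it for every $q$ and every $r\geq 2$. We also prove that, for all $q$ and all $h<n$, the bound $\lfloor rn/(h+1)\rfloor$ for $h$-scattered subspaces is attained once $r$ is large, with no divisibility assumption.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $V=V(r,q^n)$ be a vector space of dimension $r$ over $\F_{q^n}$. A basic problem of finite geometry asks how large an $\F_q$-subspace of $V$ can be if it has small intersections with the $\F_{q^n}$-subspaces. We use the terminology of Bartoli, Csajb\'ok, Marino and Trombetti \cite{BCMT}.

\begin{definition}
An $\F_q$-subspace $U$ of $V$ is \emph{$(h,k)_q$-evasive} if $\dim_{q^n}\la U\ra_{\F_{q^n}}\geq h$ and $\dim_q(U\cap H)\leq k$ for every $h$-dimensional $\F_{q^n}$-subspace $H$. It is \emph{scattered} if it is $(1,1)_q$-evasive. For $0<h<r$ it is \emph{$h$-scattered} if it is $(h,h)_q$-evasive and spans $V$ over $\F_{q^n}$. In each case $U$ is \emph{maximum} if its dimension is as large as possible.
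\end{definition}

For $n\geq2$, Blokhuis and Lavrauw \cite{BL} bounded the dimension of a scattered subspace by $rn/2$. Csajb\'ok, Marino, Polverino and Zullo \cite{CsMPZ21} extended the bound to $rn/(h+1)$ for $h$-scattered subspaces with $h<n$. This leads to two questions.
\begin{enumerate}
\item[(A)] Does $V(r,q^n)$ contain a scattered subspace of dimension $\lfloor rn/2\rfloor$?
\item[(B)] Does it contain an $h$-scattered subspace of dimension $\lfloor rn/(h+1)\rfloor$?
\end{enumerate}

When $rn$ is even, (A) has a positive answer \cite{BBL,BGMP,BL,CsMPZ17}. When $rn$ is odd, the case $n=3$ is elementary, and the first examples with $n>3$ are those of \cite[Theorem 5.1]{BCMT}. They lie in $V(3,q^5)$, were found with the aid of a computer, and cover certain powers $q$ of $2$, $3$ and $5$. Lia, Longobardi, Marino and Trombetti \cite{LLMT} later treated $V(3,q^5)$ for $q\equiv 2,3\pmod 5$. To our knowledge, no example was known with $r\geq 3$ and $n\geq 7$ both odd.

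\medskip

The strongest general result on (B) is due to Giannoni and Neri \cite{GN}. They answer it positively when $h+1$ divides $rn$ and $r$ is large. They also reach the rounded value in some further cases, for instance when $n-h-1$ divides $h+1$, but none of these has $h=1$ and $rn$ odd with $n>3$. Their subspaces are linear over an auxiliary field $\F_{q^s}$ with $s\mid r$, as in \cite{BGGMN}, and Giannoni \cite{G} has extended the method to other evasive subspaces. For such a subspace $s$ divides $rn-2\dim_q U$, so with $s>1$ it cannot have dimension $(rn-1)/2$.

\medskip

In this paper we prove that, for every prime power $q$,
\begin{itemize}
\item (A) has a positive answer for every odd $n\geq 3$ and every $r\geq 2n-3$ (Theorem \ref{main});
\item (A) has a positive answer for $n=5$ and every $r\geq 2$ (Theorem \ref{five});
\item (B) has a positive answer whenever $1\leq h<n$ and $r\geq (h+1)^4\,n\,q^{g-1}$, where $g=\gcd(n,h+1)$ (Theorem \ref{general}).
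\end{itemize}
Thus, for each fixed $n$, question (A) is settled for all $q$ and all but finitely many $r$. We do not settle it for odd $n\geq 7$ and odd $r$ with $3\leq r\leq 2n-5$.

In Section \ref{Sec:2} we recall a criterion for being $h$-scattered and list the known constructions. Section \ref{Sec:3} contains the main tool. At the price of enlarging $r$, it replaces multiplication by elements of $\F_{q^n}$ with arbitrary $\F_{q^g}$-linear maps. An auxiliary field can then act on the values of these maps without acting on $V$. In Section \ref{Sec:4} we prove Theorems \ref{main} and \ref{general} and apply them to rank metric codes and evasive subspaces. Section \ref{Sec:5} treats $n=5$ by a separate argument. No proof uses a computer.

\section{General properties and known constructions}
\label{Sec:2}

Throughout we write $K=\F_{q^n}$, $\Tr=\Tr_{q^n/q}$ and $t=h+1$, and we assume $2\leq t\leq n$.

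\begin{definition}
An $\F_q$-subspace $U$ of $V(r,q^n)$ is \emph{$t$-free} if, for all $\F_q$-independent $w_1,\ldots,w_t\in K$, the map
\[U^t\rightarrow V,\qquad ({\bf u}_1,\ldots,{\bf u}_t)\mapsto w_1{\bf u}_1+\ldots+w_t{\bf u}_t\]
is injective. The \emph{defect} of $U$ is $\delta(U)=rn-t\dim_qU$.
\end{definition}

A $t$-free subspace has $\delta(U)\geq 0$. A direct sum of $t$-free subspaces is $t$-free in the direct sum of the ambient spaces, and the defects add. The following criterion is a form of the usual dictionary with rank metric codes, cf. \cite[Section 2]{GN} and \cite{MNT}.

\begin{proposition}
\label{criterion}
Let $U$ be an $\F_q$-subspace of $V(r,q^n)$, where $r\geq t$.
\begin{enumerate}
\item Suppose that $U$ is $t$-free and that ${\bf u}_1,\ldots,{\bf u}_N\in U$ are $\F_q$-independent. If $\sum_i\lambda_i{\bf u}_i={\bf 0}$ with $\lambda_i\in K$ not all zero, then $\dim_q\la\lambda_1,\ldots,\lambda_N\ra_{\F_q}>t$.
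\item If $U$ is $t$-free and $\delta(U)<t$, then $U$ is $h$-scattered of dimension $\lfloor rn/t\rfloor$.
\item If $U$ is $h$-scattered, then it is $t$-free. In particular $\dim_qU\leq\lfloor rn/t\rfloor$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. Otherwise $\lambda_i=\sum_{j=1}^t c_{ij}w_j$ with $c_{ij}\in\F_q$ and $w_1,\ldots,w_t$ independent over $\F_q$. Then $\sum_jw_j(\sum_ic_{ij}{\bf u}_i)={\bf 0}$. Hence each inner sum vanishes and every $c_{ij}$ is zero, a contradiction.

2. By the first part, any $t$ vectors of $U$ which are independent over $\F_q$ are independent over $K$. So $U$ meets each $h$-dimensional $K$-subspace in dimension at most $h$. The $K$-span of $U$ has $\F_q$-dimension at least $t\dim_qU>rn-t\geq(r-1)n$, so it is $V$. The dimension of $U$ follows from $0\leq\delta(U)<t$.

3. Suppose $\sum_jw_j{\bf u}_j={\bf 0}$, with the $w_j$ independent over $\F_q$ and the ${\bf u}_j\in U$ not all zero. Choose among the ${\bf u}_j$ an $\F_q$-basis of their $\F_q$-span and rewrite the relation in this basis. Its coefficients are non-zero, so the basis is $K$-dependent. As $\dim_qU\geq r\geq t$, it extends to $t$ vectors of $U$ independent over $\F_q$. These lie in an $h$-dimensional $K$-subspace, a contradiction.
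\end{proof}

For ${\bf w}=(w_1,\ldots,w_t)\in K^t$ let
\[\Delta({\bf w})=\det\big(w_j^{q^i}\big)_{0\leq i\leq t-1,\ 1\leq j\leq t}\]
be the Moore determinant. It is non-zero exactly when $w_1,\ldots,w_t$ are $\F_q$-independent, and in this case we call ${\bf w}$ \emph{independent}.

\begin{example}
\label{Gabidulin}
The Gabidulin subspace $G_t=\{(x,x^q,\ldots,x^{q^{t-1}}):x\in K\}$ of $K^t$ is $t$-free of defect $0$. Indeed, let ${\bf w}$ be independent and suppose $\sum_jw_jx_j^{q^i}=0$ for $0\leq i\leq t-1$. Raising the $i$-th equation to the power $q^{t-1-i}$ gives a linear system in the $x_j^{q^{t-1}}$ with determinant $\pm\Delta({\bf w})$. Hence every $x_j$ is zero.
\end{example}

Adding a copy of $G_t$ increases $r$ by $t$ and preserves the defect. For comparison with our theorems, we record the known existence results. They are not used in the proofs.

\begin{result}
\begin{enumerate}
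\item If $rn$ is even and $r\geq2$, then $V(r,q^n)$ has a scattered subspace of dimension $rn/2$, cf. \cite{BBL,BGMP,BL,CsMPZ17}.
\item $V(3,q^5)$ has a scattered subspace of dimension $7$ if $q=p^{15i+s}$, where $p\in\{2,3\}$ and $\gcd(s,15)=1$, or $p=5$ and $s=1$, cf. \cite[Theorem 5.1]{BCMT}. The same holds if $q\equiv2,3\pmod5$, cf. \cite{LLMT}.
\item Let $h\leq n-2$ and $r\geq\frac{h+1}{\gcd(n,h+1)}\big(h(n-h-2)+1\big)$, $r\geq h+1$. If $h+1\mid rn$ or $n-h-1\mid h+1$, then $V(r,q^n)$ has an $h$-scattered subspace of dimension $\lfloor rn/(h+1)\rfloor$, cf. \cite[Theorems 1.1 and 1.2]{GN}.
\end{enumerate}
\end{result}

\section{Lifting spaces of linear maps}
\label{Sec:3}

We begin with what happens when the first equation in Example \ref{Gabidulin} is dropped. For independent ${\bf w}$ put $d({\bf w})=\Delta({\bf w})^{1-q}$, and for $d\in K^*$ put
\[\tau_d\colon K\rightarrow K,\qquad y\mapsto d\,y^{q^t}.\]

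\begin{lemma}
\label{moore}
Let ${\bf w}$ be independent, let $x_1,\ldots,x_t\in K$, and put $M_i=\sum_jw_jx_j^{q^i}$. If $M_1=\ldots=M_{t-1}=0$, then
\[(-1)^{t-1}M_t=\tau_{d({\bf w})}(M_0).\]
\end{lemma}
\begin{proof}
Write $\Delta=\Delta({\bf w})$. Expanding the Moore determinant of $(w_1,\ldots,w_t,X)$ along its last column gives a polynomial $\sum_{i=0}^tb_iX^{q^i}$ with $b_t=\Delta$ and $b_0=(-1)^t\Delta^q$. It vanishes at each $w_j$. Multiply its value at $w_j$ by $x_j^{q^t}$ and sum over $j$. This gives $\sum_{i=0}^tb_iM_{t-i}^{q^i}=0$, which reduces to $\Delta M_0^{q^t}+(-1)^t\Delta^qM_t=0$.
\end{proof}

Put
\[g=\gcd(n,t),\qquad F=\F_{q^g},\qquad \nu=\frac{q^g-1}{q-1}.\]
The $(q^g-1)$-th powers form a subgroup of index $\nu$ in the group of $(q-1)$-th powers of $K^*$. Fix a set $\cD$ of coset representatives with $1\in\cD$. We call an independent ${\bf w}$ \emph{normalized} if $d({\bf w})\in\cD$.

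For $\mu\in K^*$ we have $d(\mu{\bf w})=\mu^{1-q^t}d({\bf w})$. Since $\gcd(q^t-1,q^n-1)=q^g-1$, every independent ${\bf w}$ has a normalized multiple. Hence \emph{it suffices to test $t$-freeness on normalized tuples}. If $g=1$, then $\cD=\{1\}$, and ${\bf w}$ is normalized exactly when $\Delta({\bf w})\in\F_q^*$. This is an analogue of the normalization of polygons used for frieze patterns, see \cite{MOST}.

Let $c$ and $\ell$ be positive integers. Powers and the maps $\tau_d$ act on $K^c$ coordinatewise. For $a=(a_0,\ldots,a_\ell)\in(K^c)^{\ell+1}$ and $d\in\cD$ define
\begin{equation}
\label{Tad}
T_{a,d}\colon K\rightarrow K^c,\qquad T_{a,d}(x)=\sum_{b=0}^{\ell}\tau_d^{\,b}(xa_b).
\end{equation}
Given an $\F_q$-subspace $\cA$ of $(K^c)^{\ell+1}$, let $U_\cA$ be the set of vectors of $(K^c)^{t\ell+1}$ with entries
\begin{align}
&x_b^{q^i} && (1\leq b\leq\ell,\ \ 1\leq i\leq t-1),\label{first}\\
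&a_b-x_b+(-1)^{t-1}x_{b+1}^{q^t} && (0\leq b\leq \ell),\label{second}
\end{align}
where $a\in\cA$, $x_1,\ldots,x_\ell\in K^c$ and $x_0=x_{\ell+1}=0$.

\begin{theorem}
\label{lift}
Suppose that for every normalized ${\bf w}$ and all $a^{(1)},\ldots,a^{(t)}\in\cA$,
\begin{equation}
\label{hyp}
\sum_{j=1}^tT_{a^{(j)},d({\bf w})}(w_j)=0\quad\Longrightarrow\quad a^{(1)}=\ldots=a^{(t)}=0.
\end{equation}
Then $U_\cA$ is a $t$-free subspace of $V(c(t\ell+1),q^n)$ with defect $cn-t\dim_q\cA$.
\end{theorem}
\begin{proof}
The entries \eqref{first} determine the $x_b$, and then the entries \eqref{second} determine $a$. Hence $U_\cA$ is an $\F_q$-subspace of dimension $c\ell n+\dim_q\cA$, which gives the defect.

Let ${\bf w}$ be normalized and put $\tau=\tau_{d({\bf w})}$. Suppose $\sum_jw_j{\bf u}_j={\bf 0}$, where ${\bf u}_j\in U_\cA$ has parameters $a^{(j)},x_{1,j},\ldots,x_{\ell,j}$. Put
\[y_b=\sum_jw_jx_{b,j},\qquad z_b=\sum_jw_ja^{(j)}_b,\qquad y_0=y_{\ell+1}=0.\]
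The entries \eqref{first} give
\begin{equation}
\label{middle}
\sum_jw_jx_{b,j}^{q^i}=0\qquad(1\leq b\leq\ell,\ \ 1\leq i\leq t-1).
\end{equation}
So Lemma \ref{moore}, applied in each of the $c$ coordinates, turns the equations coming from \eqref{second} into
\begin{equation}
\label{recursion}
y_b=z_b+\tau(y_{b+1})\qquad(0\leq b\leq\ell).
\end{equation}
Substituting repeatedly, we obtain
\[0=y_0=\sum_{b=0}^\ell\tau^b(z_b)=\sum_{j=1}^tT_{a^{(j)},d({\bf w})}(w_j).\]
By \eqref{hyp} every $a^{(j)}$ is zero. Thus every $z_b$ is zero, and by \eqref{recursion} so is every $y_b$. This means that \eqref{middle} holds for $i=0$ too. By Example \ref{Gabidulin} every $x_{b,j}$ is zero, and so ${\bf u}_1=\ldots={\bf u}_t={\bf 0}$.
\end{proof}

When $\ell$ is large enough, the maps \eqref{Tad} can be prescribed freely.

\begin{proposition}
\label{interpolation}
Let $\ell=\nu n/g-1$. For every $F$-linear map $L\colon K\rightarrow K^c$ there is a unique $a\in(K^c)^{\ell+1}$ such that $T_{a,d}=L$ for all $d\in\cD$. It depends $\F_q$-linearly on $L$.
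\end{proposition}
\begin{proof}
Put $n'=n/g$ and let $\Nm$ be the norm of $K$ over $F$. The map $y\mapsto y^{q^t}$ generates the Galois group of $K$ over $F$. Hence $\tau_d$ is $F$-linear and $\tau_d^{n'}$ is multiplication by $\Nm(d)$. It follows that
\[T_{a,d}(x)=\sum_{b=0}^{n'-1}\tau_d^{\,b}\big(x\,a_b(d)\big),\qquad\mbox{where}\quad a_b(d)=\sum_{i=0}^{\nu-1}\Nm(d)^i\,a_{b+in'}.\]
Each $F$-linear map $K\rightarrow K$ is a unique $K$-linear combination of the elements of the Galois group. So for each $d$ there is exactly one choice of $a_0(d),\ldots,a_{n'-1}(d)$ giving $T_{a,d}=L$.

The kernel of $\Nm$ consists of the $(q^g-1)$-th powers, so the $\nu$ elements $\Nm(d)$, $d\in\cD$, are distinct. For each $b$, the vectors $a_{b+in'}$ are therefore determined from the vectors $a_b(d)$ by an invertible Vandermonde system. Linearity in $L$ follows from uniqueness.
\end{proof}

\section{On the size of maximum scattered subspaces}
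\label{Sec:4}

\subsection{The case $h=1$}

Let $n$ be odd and $t=2$, so that $g=1$. The key observation is that one alternating form is non-zero on all normalized pairs. We combine it with the classical description of a symplectic space of dimension $2s$ over $\F_q$ as a plane over $\F_{q^s}$.

\begin{lemma}
\label{symplectic}
Let $n=2s+1$ and $E=\F_{q^s}$. There is an $\F_q$-linear map $\pi\colon K\rightarrow E^2$ such that $\pi(w_1)$ and $\pi(w_2)$ are $E$-independent for every normalized pair $(w_1,w_2)$.
\end{lemma}
\begin{proof}
Fix $\gamma\in K$ with $\Tr(\gamma)=1$ and consider the alternating $\F_q$-bilinear form
\[B(x,y)=\Tr\big(\gamma(xy^q-x^qy)\big).\]
If ${\bf w}=(w_1,w_2)$ is normalized, then $w_1w_2^q-w_1^qw_2=\Delta({\bf w})\in\F_q^*$. Hence $B(w_1,w_2)=\Delta({\bf w})\neq0$.

An alternating form has even rank, so $B$ has rank at most $2s$. Thus there are $\F_q$-linear functionals $f_1,\ldots,f_s,f'_1,\ldots,f'_s$ on $K$ with
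\[B(x,y)=\sum_{i=1}^s\big(f_i(x)f'_i(y)-f_i(y)f'_i(x)\big).\]
Let $(\varepsilon_i)$ and $(\varepsilon'_i)$ be $\F_q$-bases of $E$ which are dual with respect to $\Tr_{q^s/q}$, and put
\[\pi(x)=\Big(\sum_if_i(x)\varepsilon_i,\ \sum_if'_i(x)\varepsilon'_i\Big).\]
Then $B(x,y)=\Tr_{q^s/q}\det(\pi(x),\pi(y))$. So the determinant is non-zero on every normalized pair.
\end{proof}

\begin{theorem}
\label{main}
Let $q$ be a prime power, let $n\geq3$ be odd and let $r\geq2n-3$. Then the maximum scattered subspaces of $V(r,q^n)$ have dimension $\lfloor rn/2\rfloor$.
\end{theorem}
\begin{proof}
Take $s$, $E$ and $\pi$ as in Lemma \ref{symplectic}. Since $\dim_qE^2=n-1$, there is an injective $\F_q$-linear map $\iota\colon E^2\rightarrow K$ whose image meets $\F_q$ trivially. For $e\in E$, Proposition \ref{interpolation} gives elements $\kappa_b(e)\in K$, depending $\F_q$-linearly on $e$, such that
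\[\iota\big(e\,\pi(x)\big)=\sum_{b=0}^{n-1}\big(x\,\kappa_b(e)\big)^{q^{2b}}\qquad(x\in K).\]
Take $c=1$ and $\ell=n-2$, and put
\[a(e)=\big(\kappa_b(e)-\kappa_{n-1}(e)\big)_{0\leq b\leq n-2},\qquad\cA=\{a(e):e\in E\}.\]
As $n$ is odd, $\Tr(y)=\sum_{b=0}^{n-1}y^{q^{2b}}$. Therefore
\[T_{a(e),1}(x)=\iota\big(e\,\pi(x)\big)-\Tr\big(x\,\kappa_{n-1}(e)\big).\]

Let $(w_1,w_2)$ be normalized and suppose $T_{a(e_1),1}(w_1)+T_{a(e_2),1}(w_2)=0$. Then $\iota\big(e_1\pi(w_1)+e_2\pi(w_2)\big)$ lies in $\F_q$. By the choice of $\iota$ we get $e_1\pi(w_1)+e_2\pi(w_2)=0$, and Lemma \ref{symplectic} gives $e_1=e_2=0$. This proves \eqref{hyp}. With $e_2=0$ it also shows that $e\mapsto a(e)$ is injective, so $\dim_q\cA=s$.

By Theorem \ref{lift}, $U_\cA$ is a $2$-free subspace of $V(2n-3,q^n)$ with defect $n-2s=1$. If $r\geq 2n-3$ is odd, take the direct sum of $U_\cA$ with $(r-2n+3)/2$ copies of $G_2$. If $r$ is even, take $r/2$ copies of $G_2$. In both cases the defect is at most $1$, so Proposition \ref{criterion} gives a scattered subspace of dimension $\lfloor rn/2\rfloor$. This is the Blokhuis--Lavrauw bound.
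\end{proof}

\subsection{The case of arbitrary $h$}

For general $t$ we replace Lemma \ref{symplectic} by a counting argument. It adapts the first moment argument of Giannoni and Neri \cite[Section 3]{GN}, who treat the case $f=n$ with a sharper bound on $s$. Below, ${\bf e}_1,\ldots,{\bf e}_m$ is the standard basis of $K^m$.

\begin{lemma}
\label{random}
Let $f,m,s$ be positive integers with $f\mid n$, $f\mid tm$, $\gcd(s,f)=1$ and $s\geq tn$. Put $E=\F_{q^s}$ and $Y=(\F_{q^{fs}})^{tm/f}$. There is an $\F_{q^f}$-linear map $\theta\colon K^m\rightarrow Y$ such that, for every independent ${\bf w}$, the $tm$ vectors $\theta(w_j{\bf e}_i)$ are $E$-independent.
\end{lemma}
\begin{proof}
Choose $\theta$ uniformly at random. Since $E\otimes_{\F_q}\F_{q^f}\cong\F_{q^{fs}}$, the map $\theta$ extends to a uniformly random $\F_{q^{fs}}$-linear map $E\otimes_{\F_q}K^m\rightarrow Y$. Each non-zero vector thus lies in its kernel with probability $|Y|^{-1}=q^{-stm}$.

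Fix ${\bf w}$. The vectors $1\otimes w_j{\bf e}_i$ span an $E$-space of dimension $tm$, which has $(q^{stm}-1)/(q^s-1)$ one-dimensional $E$-subspaces. So the $\theta(w_j{\bf e}_i)$ are $E$-dependent with probability less than $1/(q^s-1)$. This event depends only on $\la w_1,\ldots,w_t\ra_{\F_q}$, and there are at most $q^{tn}-1\leq q^s-1$ such subspaces. Hence some $\theta$ avoids all these events.
\end{proof}

\begin{theorem}
\label{general}
Let $q$ be a prime power, $1\leq h<n$ and $g=\gcd(n,h+1)$. If
\[r\geq(h+1)^4\,n\,q^{g-1},\]
then the maximum $h$-scattered subspaces of $V(r,q^n)$ have dimension $\lfloor rn/(h+1)\rfloor$.
\end{theorem}
\begin{proof}
We build two $t$-free subspaces and then take direct sums.

\medskip

\emph{A subspace of defect $g$.} The integer $t/g$ is a unit modulo $n/g$, and every unit modulo $n/g$ lifts to a unit modulo $n$. So we can choose $s$ with
\[tn\leq s<tn+n,\qquad\gcd(s,n)=1,\qquad(t/g)s\equiv-1\pmod{n/g}.\]
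Then $c=(ts+g)/n$ is an integer and $c\leq t(t+1)$. Take $E$ and $\theta\colon K\rightarrow Y$ from Lemma \ref{random} with $f=g$ and $m=1$. As $\dim_qY=ts<cn$, there is an injective $F$-linear map $\iota\colon Y\rightarrow K^c$.

For $e\in E$ the map $L_e\colon x\mapsto\iota(e\,\theta(x))$ is $F$-linear. Let $\ell=\nu n/g-1$ and let $a(e)$ be the tuple attached to $L_e$ by Proposition \ref{interpolation}. If ${\bf w}$ is independent and $\sum_jL_{e_j}(w_j)=0$, then $\sum_je_j\theta(w_j)=0$, so every $e_j$ is zero. Hence $\cA=\{a(e):e\in E\}$ has dimension $s$ and satisfies \eqref{hyp}. Theorem \ref{lift} gives a $t$-free subspace $U_1$ of $V(r_1,q^n)$ with defect $cn-ts=g$. Since $\nu\leq gq^{g-1}$,
\[r_1=c(t\ell+1)\leq ct\nu n/g\leq t^2(t+1)\,n\,q^{g-1}.\]

\emph{A subspace of defect $0$.} Apply Lemma \ref{random} again, now with $f=n$, $m=n/g$ and $s=tn+1$. Then $\theta$ is $K$-linear and $Y$ has dimension $r_2=(tn+1)t/g$ over $K$. Let $U_2$ be the $E$-span of the vectors $\theta({\bf e}_i)$. The vectors $w_j\theta({\bf e}_i)=\theta(w_j{\bf e}_i)$ are $E$-independent for every independent ${\bf w}$. So $U_2$ is $t$-free of dimension $sn/g$ and defect $0$. Note that $r_2\equiv t/g\pmod t$.

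\medskip

\emph{Direct sums.} The remainder of $rn$ modulo $t$ is a multiple of $g$, say $ig$, with $0\leq ig<t$. Since $r_1n\equiv g\pmod t$, the integer $r-ir_1$ is divisible by $t/g$. So there is $j$ with $0\leq j<g$ such that $t$ divides $r-ir_1-jr_2$. This last integer is non-negative, because
\[ir_1+jr_2\leq(t-1)t^2(t+1)\,n\,q^{g-1}+t^2n\leq t^4nq^{g-1}\leq r.\]
The direct sum of $i$ copies of $U_1$, $j$ copies of $U_2$ and $(r-ir_1-jr_2)/t$ copies of $G_t$ is a $t$-free subspace of $V(r,q^n)$ with defect $ig<t$. Proposition \ref{criterion} completes the proof.
\end{proof}

The threshold in Theorem \ref{general} does not depend on $q$ when $n$ and $h+1$ are coprime.

\subsection{Rank metric codes and evasive subspaces}

The rank of a word of $K^N$ is the $\F_q$-dimension of the span of its entries. Let $\cC\leq K^N$ be a $K$-linear code whose non-zero words have rank larger than $t$. The Singleton-like bound of Delsarte \cite{Delsarte} gives $n\dim_K\cC\leq N(n-t)$. Our theorems show that its rounded form is attained at all large lengths; see \cite{MNT} for earlier examples.

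\begin{corollary}
\label{codes}
Let $2\leq t<n$. For all $N$ large enough in terms of $q$, $n$ and $t$, there is a $K$-linear code of length $N$, dimension $\lfloor N(n-t)/n\rfloor$ and minimum rank distance at least $t+1$. If $t=2$ and $n$ is odd, then $N>n(n-2)$ suffices for every $q$.
\end{corollary}
\begin{proof}
Put $r=\lceil Nt/n\rceil$. For large $N$, Theorem \ref{general} gives a $t$-free subspace $U$ of $V(r,q^n)$ of dimension $\lfloor rn/t\rfloor\geq N$. If $t=2$, $n$ is odd and $N>n(n-2)$, then $r\geq2n-3$ and we use Theorem \ref{main} instead. Take $\F_q$-independent ${\bf u}_1,\ldots,{\bf u}_N\in U$. The code $\{\lambda\in K^N:\sum_i\lambda_i{\bf u}_i={\bf 0}\}$ has dimension at least $N-r=\lfloor N(n-t)/n\rfloor$. By Proposition \ref{criterion} its non-zero words have rank larger than $t$, and Delsarte's bound shows that the dimension is exactly $N-r$.
\end{proof}

To pass to evasive subspaces we need the following facts from \cite{BCMT}.

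\begin{result}
\label{evasivefacts}
In $V(r,q^n)$ the following hold.
\begin{enumerate}
\item If $k<(r-1)n$, an $(r-1,k)_q$-evasive subspace has dimension at most $n+k-1$, cf. \cite[Theorem 4.2]{BCMT}.
\item If there is a scattered subspace of dimension $m$, then there is an $(r-1,(r-1)n+1-m)_q$-evasive subspace of dimension $rn-m$, cf. \cite[Proposition 4.7]{BCMT}.
\item If there is an $(h,k)_q$-evasive subspace of dimension $m<rn$, then there is an $(h,k+1)_q$-evasive subspace of dimension $m+1$, cf. \cite[Proposition 2.7]{BCMT}.
\item If $k<n$, a $(1,k)_q$-evasive subspace has dimension at most $rnk/(k+1)$, cf. \cite[Corollary 4.9]{BCMT}.
\end{enumerate}
\end{result}

\begin{corollary}
\label{evasive}
\begin{enumerate}
\item Let $n\geq 3$ and $r\geq2n-3$ be odd, and let $(rn+3)/2-n\leq k<(r-1)n$. Then the maximum $(r-1,k)_q$-evasive subspaces of $V(r,q^n)$ have dimension $n+k-1$.
\item Let $1\leq k\leq n-3$, and let $r$ be large enough in terms of $q$ and $n$. Then the maximum $(1,k)_q$-evasive subspaces of $V(r,q^n)$ have dimension $\lfloor rnk/(k+1)\rfloor$.
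\end{enumerate}
\end{corollary}
\begin{proof}
For the first part, combine Theorem \ref{main} with parts 1--3 of Result \ref{evasivefacts}, taking $m=(rn-1)/2$ in part 2.

For the second, put $t=n-k-1$ and $N=\lceil rn/(k+1)\rceil$. The code of Corollary \ref{codes} has an $r$-dimensional subcode $\cC\cong V(r,q^n)$. The words of $\cC$ all of whose entries have trace zero form an $\F_q$-subspace $U$ of dimension at least $rn-N=\lfloor rnk/(k+1)\rfloor$. For a non-zero $\lambda\in\cC$, the scalars $\mu$ with $\mu\lambda\in U$ are those orthogonal to the entries of $\lambda$ under the trace form. They form a space of dimension at most $n-t-1=k$. So $U$ is $(1,k)_q$-evasive, and part 4 of Result \ref{evasivefacts} gives the upper bound.
\end{proof}

\section{Maximum scattered subspaces of $V(r,q^5)$}
\label{Sec:5}

For $n=3$, Theorem \ref{main} covers every odd $r\geq3$. For $n=5$ it misses $r=3$ and $r=5$, and we now close this gap.

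Let $K=\F_{q^5}=\F_q(\alpha)$, and let $m(X)$ be the minimal polynomial of $\alpha$ over $\F_q$. Let $E=\F_{q^2}=\F_q(\omega)$. Then $1,\alpha,\ldots,\alpha^4$ is an $E$-basis of $\F_{q^{10}}$, and $V=\F_{q^{10}}\oplus K$ has dimension $3$ over $K$. Put
\[A=\la1,\alpha,\alpha^2\ra_{\F_q},\qquad Y=\la1,\alpha^2+\omega\alpha\ra_E.\]
For $z=(z_0,z_2)\in E^2$ let $f_z\colon A\rightarrow\F_{q^{10}}$ be the $\F_q$-linear map with
\[f_z(1)=z_0\alpha,\qquad f_z(\alpha)=\alpha^4,\qquad f_z(\alpha^2)=\alpha^5+\omega\alpha^4+z_2\alpha.\]
Our candidates are the $7$-dimensional $\F_q$-subspaces
\[U_z=\{(y+f_z(a),\,a):y\in Y,\ a\in A\}.\]
The proof has three steps.
\begin{enumerate}
\item[(1)] Show that $Y$ is scattered.
\item[(2)] Reduce the scatteredness of $U_z$ to one inequality for each point of $\PG(2,q)$.
\item[(3)] Show that the points of a conic exclude no $z$, while the other $q^2$ points exclude $q^2$ affine lines which cannot cover $E^2$.
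\end{enumerate}

\begin{theorem}
\label{five}
For every prime power $q$ and every $r\geq2$, the maximum scattered subspaces of $V(r,q^5)$ have dimension $\lfloor5r/2\rfloor$. In particular, $V(3,q^5)$ contains a scattered subspace of dimension $7$ for every $q$.
\end{theorem}
\begin{proof}
It is enough to find $z$ with $U_z\cap\lambda U_z=\{{\bf 0}\}$ for all $\lambda\in K\setminus\F_q$. Such a $U_z$ is $2$-free of defect $1$, and direct sums with copies of $G_2$ finish the proof as in Theorem \ref{main}.

\medskip

\emph{Step (1).} Suppose $y'=\lambda y$ with $y,y'\in Y\setminus\{0\}$ and $\lambda\in K\setminus\F_q$. Since $\lambda\notin E$, we have $y=P(\alpha)$ and $y'=R(\alpha)$ for a basis $P,R$ of $\la1,X^2+\omega X\ra_E$. The polynomials $P$ and $R$ are coprime, as their span contains $1$.

Denote by a bar the automorphism $x\mapsto x^{q^5}$, acting on polynomials through their coefficients. It fixes $\alpha$ and $\lambda$, and $\bar\omega\neq\omega$. So $R\bar P-P\bar R$ vanishes at $\alpha$. It has degree at most $4$, hence it is the zero polynomial. By coprimality, $(\bar P,\bar R)$ is a scalar multiple of $(P,R)$. Then $X^2+\bar\omega X\in\la1,X^2+\omega X\ra_E$, which is false.

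\medskip

\emph{Step (2).} Suppose that
\[(y'+f_z(a'),a')=\lambda\,(y+f_z(a),a)\neq{\bf 0},\qquad\lambda\in K\setminus\F_q.\]
By Step (1) we have $a\neq0$. So $a$ and $a'=\lambda a$ span a two-dimensional $\F_q$-subspace $S$ of $A$. Multiplying the first coordinates by $a$ gives
\begin{equation}
\label{bad}
D_z(a,a'):=af_z(a')-a'f_z(a)=a'y-ay'.
\end{equation}
Note that $D_z$ is alternating and $\F_q$-bilinear. A change of basis of $S$ therefore multiplies $D_z(a,a')$ by an element of $\F_q^*$.

Let $A_E=\la1,\alpha,\alpha^2\ra_E$. We identify a vector $x=(x_0,x_1,x_2)\in E^3$ with the $E$-linear functional on $A_E$ given by $\alpha^i\mapsto x_i$. The functional $\eta=(0,1,-\omega)$ vanishes on $Y$. Let $x\in\F_q^3$ be the cross product of the coordinate vectors of $a$ and $a'$. Then $x$ vanishes on $S$, and $S\mapsto\la x\ra$ is a bijection from the two-dimensional subspaces of $A$ to the points of $\PG(2,q)$. Put $Q(x)=x_0x_2-x_1^2$ and
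\[H_x(u,v)=x(u)x(v)+Q(x)\,\eta(u)\eta(v)\qquad(u,v\in A_E).\]
This form is symmetric and $H_x(1,\alpha^2)=x_0x_2=H_x(\alpha,\alpha)$. So $H_x(\alpha^i,\alpha^j)$ depends only on $i+j$. Hence there is a unique $E$-linear map $\varphi_x\colon\F_{q^{10}}\rightarrow E$ with $\varphi_x(uv)=H_x(u,v)$ for all $u,v\in A_E$.

The map $\varphi_x$ vanishes on the product of an element of $S$ and an element of $Y$, and so on the right-hand side of \eqref{bad}. It therefore suffices to choose $z$ such that
\begin{equation}
\label{good}
\varphi_x\big(D_z(a,a')\big)\neq0
\end{equation}
for one basis $a,a'$ of each two-dimensional subspace $S$ of $A$.

For $u=u_0+u_1\alpha+u_2\alpha^2\in A$ put $\zeta(u)=z_0u_0+z_2u_2$, so that $f_z(u)=f_0(u)+\zeta(u)\alpha$. Since $x(a)=x(a')=0$ and $\eta(\alpha)=1$,
\begin{align}
\varphi_x\big(D_z(a,a')\big)&=\varphi_x\big(D_0(a,a')\big)+Q(x)\big(\eta(a)\zeta(a')-\eta(a')\zeta(a)\big)\nonumber\\
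&=\varphi_x\big(D_0(a,a')\big)+Q(x)\big(x_0z_2-(\omega x_1+x_2)z_0\big).\label{affine}
\end{align}

\emph{Step (3).} First let $Q(x)=0$, so that \eqref{affine} does not depend on $z$. The points of this conic are $(0,0,1)$ and $(1,c,c^2)$ with $c\in\F_q$.

For $x=(0,0,1)$ take $a=1$ and $a'=\alpha$. Then $D_0(a,a')=\alpha^4$ and $\varphi_x(\alpha^4)=1$.

For $x=(1,c,c^2)$ take $a=\alpha-c$ and $a'=\alpha(\alpha-c)$. Then
\[D_0(a,a')=(\alpha-c)\big(f_0(a')-\alpha f_0(a)\big)=(\omega-c)(\alpha-c)\alpha^4.\]
Here $\varphi_x(\alpha^i)=c^i$ for $0\leq i\leq4$. The element $(\alpha-c)\alpha^4$ is the value at $\alpha$ of the polynomial $(X-c)X^4-m(X)$, which has degree at most $4$. Hence
\[\varphi_x\big(D_0(a,a')\big)=-(\omega-c)\,m(c)\neq0.\]
Thus \eqref{good} holds for every $z$ at all $q+1$ points of the conic.

Now let $Q(x)\neq0$. As $x\in\F_q^3$ is non-zero and $\omega\notin\F_q$, the pair $(x_0,\omega x_1+x_2)$ is non-zero. By \eqref{affine}, the values of $z$ violating \eqref{good} form an affine line of $E^2$. There are $q^2$ such points $\la x\ra$, and each line has $q^2$ elements. The lines attached to $(0,1,0)$ and $(1,0,1)$ have equations of the form $z_0=\mbox{const}$ and $z_2-z_0=\mbox{const}$, so they meet. The $q^2$ lines therefore cover at most $q^4-1$ of the $q^4$ elements of $E^2$, and any remaining $z$ satisfies \eqref{good} for all $S$.
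\end{proof}

The proof of the first part of Corollary \ref{evasive} now applies to $n=5$ and every odd $r\geq3$. In particular, the maximum $(2,4)_q$-evasive subspaces of $V(3,q^5)$ have dimension $8$ for every $q$. This and Theorem \ref{five} settle, for all $q$, the two cases that \cite[Section 5]{BCMT} resolved only for special $q$ in its list of maximum evasive subspaces of $V(3,q^n)$, $n\leq5$.

\begin{remark}
Question {\rm(A)} remains open when $n\geq7$ and $r$ are odd and $3\leq r\leq2n-5$. By direct sums, an example in $V(3,q^n)$ would settle all these values of $r$ for the given $q$ and $n$. We have neither such an example nor a proof that none exists, and the first undecided case is dimension $10$ in $V(3,q^7)$. We also do not know whether the factor $q^{g-1}$ in Theorem \ref{general} can be replaced by a quantity independent of $q$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBL} S. Ball, A. Blokhuis and M. Lavrauw, Linear $(q+1)$-fold blocking sets in $\PG(2,q^4)$, \emph{Finite Fields Appl.} 6 (2000), 294--301.

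\bibitem{BCMT} D. Bartoli, B. Csajb\'ok, G. Marino and R. Trombetti, Evasive subspaces, arXiv:2005.08401.

\bibitem{BGGMN} D. Bartoli, F. Ghiandoni, A. Giannoni, G. Marino and A. Neri, Maximum $2$-scattered subspaces of $V(r,q^6)$ for every $r\geq3$, arXiv:2610.08237.

\bibitem{BGMP} D. Bartoli, M. Giulietti, G. Marino and O. Polverino, Maximum scattered linear sets and complete caps in Galois spaces, \emph{Combinatorica} 38 (2018), 255--278.

\bibitem{BL} A. Blokhuis and M. Lavrauw, Scattered spaces with respect to a spread in $\PG(n,q)$, \emph{Geom. Dedicata} 81 (2000), 231--243.

\bibitem{CsMPZ17} B. Csajb\'ok, G. Marino, O. Polverino and F. Zullo, Maximum scattered linear sets and MRD-codes, \emph{J. Algebraic Combin.} 46 (2017), 517--531.

\bibitem{CsMPZ21} B. Csajb\'ok, G. Marino, O. Polverino and F. Zullo, Generalising the scattered property of subspaces, \emph{Combinatorica} 41 (2021), 237--262.

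\bibitem{Delsarte} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, \emph{J. Combin. Theory Ser. A} 25 (1978), 226--241.

\bibitem{G} A. Giannoni, Evasive subspaces, minimal rank-metric codes and subspace designs via auxiliary fields, arXiv:2611.08627.

\bibitem{GN} A. Giannoni and A. Neri, A probabilistic construction of maximum $h$-scattered subspaces, arXiv:2610.32737.

\bibitem{LLMT} S. Lia, G. Longobardi, G. Marino and R. Trombetti, Short rank-metric codes and scattered subspaces, arXiv:2306.01315.

\bibitem{MNT} G. Marino, A. Neri and R. Trombetti, Evasive subspaces, generalized rank weights and near MRD codes, arXiv:2204.11791.

\bibitem{MOST} S. Morier-Genoud, V. Ovsienko, R. E. Schwartz and S. Tabachnikov, Linear difference equations, frieze patterns, and the combinatorial Gale transform, \emph{Forum Math. Sigma} 2 (2014), e22.

\end{thebibliography}

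\end{document}
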